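\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\step}{\mathsf{step}}

\title{Parameter Swaps in the $q$-Hahn TASEP\\ and Associativity of Random Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Petrov proved that, in the $q$-Hahn TASEP with step initial data, exchanging the parameters of
two neighboring particles has the same effect on the fixed time distribution as one explicit
random move of one particle. The known proofs rest on contour integral formulas or on the
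Yang--Baxter equation. We give a short proof which starts from the $q$-binomial theorem. The jumps
of the particles and the swap are instances of one operation, a random weighted average of two
points, and the theorem reduces to the associativity of this operation. On $q$-moments,
associativity is a cancellation of Pochhammer symbols. The argument covers arbitrary initial data
and also applies to the beta polymer.

\medskip\noindent
\emph{Key words:} $q$-Hahn TASEP; swap operator; $q$-deformed beta-binomial distribution; beta polymer

\noindent
\emph{2020 Mathematics Subject Classification:} 82C22; 60C05; 60J10
\end{abstract}

\section{Introduction}

\subsection{Overview}

The $q$-Hahn TASEP is a discrete time exclusion process on $\mathbb{Z}$ whose degenerations include
TASEP, $q$-TASEP, and the beta polymer. It was found by Povolotsky \cite{Pov}, its Markov duality
is due to Corwin \cite{Cor}, and Borodin and Petrov \cite[Section 6.6]{BP} showed that it stays
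solvable when every particle has its own parameter. For step initial data, the law of the $n$-th
particle is a symmetric function of the first $n$ parameters. The main theorem of Petrov \cite{Pet}
turns this symmetry into a coupling. The purpose of this note is to \emph{prove that theorem
directly from the definition of the process}.

\subsection{The swap theorem for the $q$-Hahn TASEP}

Fix $0<q<1$. We write $(z)_k=\prod_{i=0}^{k-1}(1-zq^i)$ for $k\in\mathbb{Z}_{\ge0}\cup\{\infty\}$,
and $\qbin{m}{j}=\frac{(q)_m}{(q)_j(q)_{m-j}}$, which is understood as zero unless $0\le j\le m$.
The $q$-deformed beta-binomial weights are
\begin{equation*}
 \varphi_{q,\mu,\nu}(j\,|\,m)=\mu^j\,\frac{(\nu/\mu)_j(\mu)_{m-j}}{(\nu)_m}\qbin{m}{j},
 \qquad
 \varphi_{q,\mu,\nu}(j\,|\,\infty)=\mu^j\,\frac{(\nu/\mu)_j}{(q)_j}\,\frac{(\mu)_\infty}{(\nu)_\infty}.
\end{equation*}
A configuration is a sequence of integers $\mathbf{x}=(x_1>x_2>\cdots)$ with $x_i=-i$ for large $i$.
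We put $x_0=+\infty$, and call $\step$ the configuration with $x_i=-i$ for all $i\ge1$. The
parameters $\bnu=(\nu_1,\nu_2,\ldots)$ and $\gamma$ are subject to
\begin{equation}\label{eq:parameters}
 0<\nu_i<1,\qquad \gamma\ge1,\qquad \gamma\nu_i\le 1\quad(i\ge1),\qquad \gamma\nu_1<1.
\end{equation}
In one step of the \emph{$q$-Hahn TASEP} the particles move simultaneously and independently, and
$x_i$ advances by $j$ with probability $\varphi_{q,\gamma\nu_i,\nu_i}(j\,|\,x_{i-1}-x_i-1)$. The
conditions on $\gamma$ in \eqref{eq:parameters} are there only to make these weights probability
distributions.\footnote{If $\gamma\nu_1=1$, all the jump weights of the first particle vanish and
the process is not defined.}

Suppose that $\nu_{n+1}<\nu_n$. The \emph{swap operator} $p_n$ leaves all $x_i$ with $i\ne n$ in
place, and sends $x_n$ to $x_n'\in\{x_{n+1}+1,\ldots,x_n\}$ with probability
\begin{equation}\label{eq:swap}
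 \varphi_{q,\nu_{n+1}/\nu_n,\,\nu_{n+1}}(x_n'-x_{n+1}-1\,|\,x_n-x_{n+1}-1).
\end{equation}
Let $s_n\bnu$ be the sequence $\bnu$ with $\nu_n$ and $\nu_{n+1}$ exchanged. It again satisfies
\eqref{eq:parameters}.

\begin{Theorem}[{\cite[Theorems 1.1 and 3.8]{Pet}}; proved in Section \ref{sub:swap}]\label{thm:main}
Let $n\ge1$, $t\ge0$, and $\nu_{n+1}<\nu_n$. Run the $q$-Hahn TASEP with parameters $\bnu$ from
$\step$ for $t$ steps, and then apply $p_n$. The resulting configuration has the law of the
$q$-Hahn TASEP with parameters $s_n\bnu$, started from $\step$, at time $t$.
\end{Theorem}

\subsection{Method and earlier work}

After a shift of coordinates, both a jump and a swap pick a random point between two given points.
We think of this point as their average, with weights $a$ and $b$ attached to the two ends; weights
combine by multiplication. The proof needs two rules:
\begin{itemize}\itemsep=0pt
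\item \emph{Splitting.} When an interval is cut into three parts, either cut may be made first.
\item \emph{Associativity.} When three points are averaged, either adjacent pair may be averaged first.
\end{itemize}
Splitting is visible from the formula for $\varphi$, with no summation. Associativity is an
identity between two sums, and is the real content of the theorem. The key observation is that
\emph{the $y$-th $q$-moment of the associativity rule is the splitting rule for the interval $[0,y]$}.

We know of two earlier proofs of Theorem \ref{thm:main}. The one in \cite{Pet} starts from the
nested contour integrals of \cite{BP} for joint $q$-moments. It then uses Bethe ansatz boundary
conditions, the noncommutative binomial theorem of \cite{Pov}, a symmetry identity for $\varphi$,
and an analytic continuation in $\bnu$. The second, by Petrov and Saenz
\cite[Propositions 4.2 and 5.2]{PS}, derives a one-step intertwining relation from the
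Yang--Baxter equation for the fused stochastic higher spin six vertex model, and specializes it to
the $q$-Hahn weights. (See \cite[Section 8.2]{Pet26} for a recent survey.) The proof below takes
only two facts from outside: the $q$-binomial theorem, and the fact that a bounded random variable
is determined by its moments.

What we contribute is the proof, and several of its ingredients have been seen before. The
intertwining relation (Proposition \ref{prop:intertwining}), and the idea of deducing the theorem
from it, belong to \cite{PS}. The local identity behind it is the Yang--Baxter equation for the
$q$-Hahn weights, known from \cite{KMMO} and \cite[Corollary 4.3]{BW}; see also
\cite[Section 2.3]{BK}. We do not assume this equation, but obtain it from the two rules above.
Splitting is the familiar factorization of a multivariate $q$-P\'olya distribution, cf.~\cite{Cha}.
Lemma \ref{lem:duality}, which we reprove in a few lines, is Corwin's symmetry identity
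\cite[Proposition 1.2]{Cor}. Barraquand \cite{Bar} gave a short proof of it by a recurrence, and it
was used in \cite{Pet} to compute the action of $p_n$ on $q$-moments.

\subsection{Outline}

Section \ref{sec:averages} establishes the two rules, and Section \ref{sec:tasep} deduces
Theorem \ref{thm:main}. Section \ref{sec:beta}, which is not needed for that theorem, applies the
same argument to the beta polymer.

\section{Random averages}\label{sec:averages}

\subsection{The $q$-deformed beta-binomial distribution on an interval}

\begin{Definition}
Let $a,b\in(0,1]$ with $ab<1$, and let $l\le r$ be integers. The \emph{random average} of $l$ and
$r$ with weights $a$ and $b$ has the distribution
\begin{equation}\label{eq:pi}
 \pi_{a,b}(x\,|\,l,r):=\varphi_{q,a,ab}(x-l\,|\,r-l)
 =a^{x-l}\,\frac{(b)_{x-l}(a)_{r-x}}{(ab)_{r-l}}\qbin{r-l}{x-l},\qquad l\le x\le r.
\end{equation}
For other $x$ we set it to zero. When $a<1$ we also allow $r=\infty$, and then
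$\pi_{a,b}(x\,|\,l,\infty):=\varphi_{q,a,ab}(x-l\,|\,\infty)$ is the limit of \eqref{eq:pi} as
$r\to\infty$.
\end{Definition}

These weights are nonnegative and do not change when $x,l,r$ are shifted by the same integer. To
see that they sum to one, recall the $q$-binomial theorem \cite[Section 1.3]{GR}:
\[
 \sum_{j\ge0}\frac{(b)_j}{(q)_j}\,z^j=\frac{(bz)_\infty}{(z)_\infty},\qquad |z|<1.
\]
Putting $z=a$ settles the case $r=\infty$. For finite $r$, the coefficient of $z^m$ in
$\frac{(abz)_\infty}{(az)_\infty}\cdot\frac{(az)_\infty}{(z)_\infty}=\frac{(abz)_\infty}{(z)_\infty}$
gives the required identity
\begin{equation}\label{eq:vandermonde}
 \sum_{j=0}^m\qbin{m}{j}a^j(b)_j(a)_{m-j}=(ab)_m,
\end{equation}
which is polynomial in $a$ and $b$.

\begin{Lemma}[symmetry]\label{lem:duality}
For every $y\in\mathbb{Z}_{\ge0}$,
\begin{equation*}
 \sum_x\pi_{a,b}(x\,|\,l,r)\,q^{yx}=\sum_{k=0}^y\pi_{a,b}(k\,|\,0,y)\,q^{(y-k)l+kr}.
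\end{equation*}
If $r=\infty$, the factor $q^{kr}$ means $\mathbf{1}_{k=0}$.
\end{Lemma}

\begin{proof}
After a shift and division by $q^{yl}$ we may take $l=0$. For finite $r$ the claim is then that the
left-hand side is symmetric in $r$ and $y$. Identity \eqref{eq:vandermonde} with $b=0$, $a=q^{-y}$,
$m=x$, and $j=x-s$, multiplied by $q^{yx}$, reads
\begin{equation*}
 q^{yx}=\sum_{s\ge0}\qbin{x}{s}\prod_{i=0}^{s-1}(q^y-q^i)
 =\sum_{s\ge0}(-1)^sq^{\binom s2}(q)_s\qbin{x}{s}\qbin{y}{s}.
\end{equation*}
Directly from \eqref{eq:pi}, for $0\le s\le r$,
\begin{equation*}
 \qbin{x}{s}\pi_{a,b}(x\,|\,0,r)=\qbin{r}{s}\frac{a^s(b)_s}{(ab)_s}\,\pi_{a,bq^s}(x\,|\,s,r),
\end{equation*}
and the last factor sums to one over $x$. Therefore
\begin{equation*}
 \sum_x\pi_{a,b}(x\,|\,0,r)\,q^{yx}
 =\sum_{s\ge0}(-a)^sq^{\binom s2}\,\frac{(q)_s(b)_s}{(ab)_s}\qbin{r}{s}\qbin{y}{s},
\end{equation*}
which is symmetric in $r$ and $y$. The case $r=\infty$ follows by letting $r\to\infty$: the
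probability measures $\pi_{a,b}(\cdot\,|\,0,r)$ converge pointwise to a probability measure, and
$q^{yx}$ is bounded.
\end{proof}

\subsection{Splitting and associativity}

In this subsection $a,b,c\in(0,1]$ satisfy $ab<1$ and $bc<1$.

\begin{Lemma}[splitting]\label{lem:splitting}
For integers $l\le u\le v\le m$,
\begin{equation}\label{eq:splitting}
 \pi_{a,bc}(v\,|\,l,m)\,\pi_{b,c}(u\,|\,l,v)=\pi_{ab,c}(u\,|\,l,m)\,\pi_{a,b}(v\,|\,u,m).
\end{equation}
\end{Lemma}

\begin{proof}
Put $i=m-v$, $j=v-u$, $k=u-l$, and insert \eqref{eq:pi}. On the left $(bc)_{j+k}$ and $(q)_{j+k}$
cancel, and on the right $(ab)_{i+j}$ and $(q)_{i+j}$ cancel. Both sides become
\[
 \frac{(q)_{i+j+k}}{(abc)_{i+j+k}}\cdot\frac{(a)_i}{(q)_i}\cdot\frac{a^j(b)_j}{(q)_j}\cdot
 \frac{(ab)^k(c)_k}{(q)_k}.\qedhere
\]
\end{proof}

\begin{Proposition}[associativity]\label{prop:associativity}
Let $l\le m\le r$ be integers; if $b<1$, we also allow $r=\infty$. For all $w\in\mathbb{Z}$,
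\begin{equation}\label{eq:associativity}
 \sum_{v}\pi_{b,c}(v\,|\,m,r)\,\pi_{a,bc}(w\,|\,l,v)
 =\sum_{v}\pi_{a,b}(v\,|\,l,m)\,\pi_{ab,c}(w\,|\,v,r).
\end{equation}
\end{Proposition}

\begin{proof}
Each side is a probability distribution on the integers $w\ge l$, where $q^w$ is bounded. So it is
enough to compare the expectations of $q^{yw}$ for $y\in\mathbb{Z}_{\ge0}$. Apply Lemma
\ref{lem:duality} to the sum over $w$ and then to the sum over $v$. The left-hand side gives
\begin{equation*}
 \sum_v\pi_{b,c}(v\,|\,m,r)\sum_{h=0}^y\pi_{a,bc}(h\,|\,0,y)\,q^{(y-h)l+hv}
 =\!\!\sum_{0\le k\le h\le y}\!\!\pi_{a,bc}(h\,|\,0,y)\,\pi_{b,c}(k\,|\,0,h)\,q^{(y-h)l+(h-k)m+kr}.
\end{equation*}
Since $\pi_{a,b}(h-k\,|\,0,y-k)=\pi_{a,b}(h\,|\,k,y)$, the right-hand side gives
\begin{equation*}
 \sum_v\pi_{a,b}(v\,|\,l,m)\sum_{k=0}^y\pi_{ab,c}(k\,|\,0,y)\,q^{(y-k)v+kr}
 =\!\!\sum_{0\le k\le h\le y}\!\!\pi_{ab,c}(k\,|\,0,y)\,\pi_{a,b}(h\,|\,k,y)\,q^{(y-h)l+(h-k)m+kr}.
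\end{equation*}
The two results agree term by term, by Lemma \ref{lem:splitting} for the points $0\le k\le h\le y$.
\end{proof}

\section{Swap operators for the $q$-Hahn TASEP}\label{sec:tasep}

\subsection{Jumps and swaps as averages}

Pass to the coordinates $\lambda_i=x_i+i$, so that $\infty=\lambda_0>\lambda_1\ge\lambda_2\ge\cdots$
and $x_{i-1}-x_i-1=\lambda_{i-1}-\lambda_i$. The configuration $\step$ has $\lambda_i=0$ for all
$i\ge1$. Comparing the definitions with \eqref{eq:pi}, we see that
\begin{itemize}\itemsep=0pt
\item a step of the $q$-Hahn TASEP draws the new $\lambda_i$ from
 $\pi_{\gamma\nu_i,\,1/\gamma}(\cdot\,|\,\lambda_i,\lambda_{i-1})$, independently for all $i\ge1$;
\item the swap \eqref{eq:swap} draws the new $\lambda_n$ from
 $\pi_{\nu_{n+1}/\nu_n,\,\nu_n}(\cdot\,|\,\lambda_{n+1},\lambda_n)$.
\end{itemize}
Let $\mathcal{T}^{\bnu}$ be the one-step transition operator. Markov operators act on measures from
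the right, so in a product the leftmost one is applied first.

\subsection{Proof of the swap theorem}\label{sub:swap}

\begin{Proposition}\label{prop:intertwining}
If $\nu_{n+1}<\nu_n$, then $\mathcal{T}^{\bnu}p_n=p_n\mathcal{T}^{s_n\bnu}$.
\end{Proposition}

\begin{proof}
Start from a fixed configuration. The swap changes only $\lambda_n$, and $\lambda_n$ enters only the
jump distributions of particles $n$ and $n+1$. Hence the final coordinates with $i\ne n,n+1$ have the
same joint law under both products, and in both cases they are independent of the final pair
$(u,w)$ of coordinates $n+1$ and $n$. It remains to compare the laws of $(u,w)$.

Denote the initial values of $(\lambda_{n+1},\lambda_n,\lambda_{n-1})$ by $(l,m,r)$, and put
\[
 a=\nu_{n+1}/\nu_n,\qquad b=\gamma\nu_n,\qquad c=1/\gamma.
\]
Then $a,b,c\in(0,1]$, $ab\le a<1$, and $bc=\nu_n<1$. If $r=\infty$, then $n=1$ and $b<1$ by
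\eqref{eq:parameters}. A jump with parameter $\nu_n$ has weights $(b,c)$, a jump with parameter
$\nu_{n+1}$ has weights $(ab,c)$, and the swap has weights $(a,bc)$. Summing over the intermediate
value $v$ of $\lambda_n$, we find that the probability of $(u,w)$ under $p_n\mathcal{T}^{s_n\bnu}$ is
\begin{align*}
 &\sum_v\pi_{a,bc}(v\,|\,l,m)\,\pi_{b,c}(u\,|\,l,v)\,\pi_{ab,c}(w\,|\,v,r)\\
 &\qquad=\pi_{ab,c}(u\,|\,l,m)\sum_v\pi_{a,b}(v\,|\,u,m)\,\pi_{ab,c}(w\,|\,v,r)
 &&\text{by \eqref{eq:splitting}}\\
 &\qquad=\pi_{ab,c}(u\,|\,l,m)\sum_v\pi_{b,c}(v\,|\,m,r)\,\pi_{a,bc}(w\,|\,u,v)
 &&\text{by \eqref{eq:associativity} for $u\le m\le r$.}
\end{align*}
The last line is the probability of $(u,w)$ under $\mathcal{T}^{\bnu}p_n$: the two particles jump
to $u$ and $v$, and then the swap takes $v$ to $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In $\step$ we have $\lambda_{n+1}=\lambda_n$, so $\delta_{\step}\,p_n=\delta_{\step}$. Applying
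Proposition \ref{prop:intertwining} $t$ times,
\[
 \delta_{\step}\,(\mathcal{T}^{\bnu})^t\,p_n
 =\delta_{\step}\,p_n\,(\mathcal{T}^{s_n\bnu})^t
 =\delta_{\step}\,(\mathcal{T}^{s_n\bnu})^t.\qedhere
\]
\end{proof}

\begin{Remark}
The first equality holds for any initial distribution, which recovers \cite[Proposition 5.2]{PS}.
Since $p_n$ does not involve $\gamma$, the proof is also unchanged if $\gamma$ varies from step to
step, as in \cite[Remark 3.5]{Pet}.
\end{Remark}

\section{Beta polymer}\label{sec:beta}

For the beta polymer of Barraquand and Corwin \cite{BC}, our averages are averages in the ordinary
sense, and both rules come from the classical beta--gamma algebra. Take parameters
$\sigma_i>\theta>0$ and independent random variables
$B_{t,i}\sim\mathrm{Beta}(\sigma_i-\theta,\theta)$. The partition functions are defined for
$t,i\ge1$ by
\[
 Z(t,i)=B_{t,i}\,Z(t-1,i)+(1-B_{t,i})\,Z(t-1,i-1),
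\]
with $Z(0,i)=1$ for $i\ge1$ and $Z(t,0)=0$ for $t\ge0$.

\begin{Theorem}[{\cite[Theorem 6.4]{Pet}}]
Let $\sigma_n<\sigma_{n+1}$, and let $\tilde B\sim\mathrm{Beta}(\sigma_{n+1}-\sigma_n,\sigma_n)$ be
independent of the polymer. If the entry $Z(t,n)$ of the sequence $(Z(t,i))_{i\ge1}$ is replaced by
$\tilde BZ(t,n+1)+(1-\tilde B)Z(t,n)$, the new sequence is distributed as the polymer at time $t$
with $\sigma_n$ and $\sigma_{n+1}$ exchanged.
\end{Theorem}

\begin{proof}
For $a,b>0$ and real $l,r$, redefine $\pi_{a,b}(\cdot\,|\,l,r)$ as the law of $Bl+(1-B)r$, where
$B\sim\mathrm{Beta}(a,b)$. Weights now combine by addition. Let $(D_1,D_2,D_3)$ be a Dirichlet
vector with parameters $(a,b,c)$. It is classical (see \cite{Luk}) that
\begin{itemize}\itemsep=0pt
\item $D_1\sim\mathrm{Beta}(a,b+c)$ and $\frac{D_2}{D_2+D_3}\sim\mathrm{Beta}(b,c)$ are independent;
\item $D_1+D_2\sim\mathrm{Beta}(a+b,c)$ and $\frac{D_1}{D_1+D_2}\sim\mathrm{Beta}(a,b)$ are independent.
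\end{itemize}
Using the first of these facts for the left-hand sides and the second for the right-hand sides, we
see that both sides of \eqref{eq:splitting} describe the joint law of
\[
 u=(D_1+D_2)\,l+D_3\,m,\qquad v=D_1\,l+(D_2+D_3)\,m,
\]
and that both sides of \eqref{eq:associativity} describe the law of $w=D_1l+D_2m+D_3r$.

Now take $a=\sigma_{n+1}-\sigma_n$, $b=\sigma_n-\theta$, $c=\theta$, and let $Z(t,i)$ play the role
of $\lambda_i$. The updates with parameters $\sigma_n$ and $\sigma_{n+1}$ have weights $(b,c)$ and
$(a+b,c)$, and the swap has weights $(a,b+c)$. The proof of Proposition \ref{prop:intertwining}
thus applies with integrals in place of sums. Finally, the swap fixes the initial condition because
$Z(0,n)=Z(0,n+1)$.
\end{proof}

\end{document}
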